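\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The unitary dual of the BMW algebras]
{The unitary dual of the Birman--Murakami--Wenzl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

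\begin{abstract}
The irreducible unitary representations of braid groups that factor through
Hecke algebras of type $A$ were classified by Stoica. For the
Birman--Murakami--Wenzl algebras, unitarity has been established at special
roots of unity and near the classical limit, and decided in low dimensions.

We classify the unitary simple modules of these algebras for any number of
strands and all parameters. The answer consists of an orthogonal and a
symplectic family, each given by linear inequalities in a real rank and a real
level, together with three exceptional cases. We show that every unitary simple
module outside the Hecke quotient has positive weight for the Markov trace, and
we obtain its branching rule and dimension. As an application, we find the exact
range of parameters in which the algebra on $n\ge6$ strands is a $C^*$-algebra.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
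\section{Introduction}

Positivity places strong restrictions on representations of braid groups. Jones
discovered this for the Temperley--Lieb algebras \cite{Jones}, and Wenzl
constructed the unitary series of the Hecke algebras of type $A$ at roots of
unity \cite{We88}. Stoica later determined, for each simple module of a Hecke
algebra of type $A$, the exact set of parameters at which it is unitary
\cite{Stoica}. This set is typically an interval together with finitely many
points. Signatures of the invariant forms were computed by Venkateswaran
\cite{Ve}, and unitary modules of cyclotomic Hecke algebras at roots of unity
were classified by Bowman, Norton and Simental \cite{BNS}.

In this paper we solve the corresponding problem for the
Birman--Murakami--Wenzl (BMW) algebra $\B_n=\B_n(q,r)$ of \cite{BW,Mu}. This is
the quotient of the group algebra of the braid group that belongs to the
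Kauffman polynomial and to the quantum groups of types $B$, $C$ and $D$. Its
braid generators $g_i$ have the eigenvalues $q$, $-q^{-1}$ and $r^{-1}$. We call
a finite-dimensional $\B_n$-module \emph{unitary} if it has an inner product for
which all $g_i$ are unitary operators.

Several parts of the picture are known. Wenzl obtained unitary representations
at certain roots of unity from the positivity of the Markov trace \cite{We90},
and Rowell showed that positivity can fail at other roots of unity \cite{Ro}.
Song \cite{Song} and Budney \cite{Bu} studied the invariant form of the
Lawrence--Krammer representation, and Budney proved that it is definite on an
open set of parameters. Marin proved that all simple modules are unitary in an
unspecified sector near $q=r=1$ \cite{Ma}. Tuba characterized the unitary simple
representations of the three-strand braid group of dimension at most five
\cite{Tuba}, which covers $n=3$. We are not aware of a previous classification
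for general $n$.

We first fix the notation needed to state the answer. If $g_1$ has at most two
eigenvalues on a unitary module, then after rescaling the generators it is a
module over a Hecke algebra, and Stoica's theorem applies. By
Corollary~\ref{cor:degenerate}, this covers all unitary simple modules unless
\begin{equation}\label{eq:nondeg}
|q|=|r|=1,\qquad q^4\ne1,\qquad r\notin\{1,\,-1,\,q^{-3},\,-q^{3}\}.
\end{equation}
We therefore assume \eqref{eq:nondeg}. The algebra is unchanged when $q$ is
replaced by $-q^{-1}$, and $g_i\mapsto-g_i$ changes the signs of $q$ and $r$. So
we may also assume that
\[
q=e^{\pi i/\ell}\quad\text{for a real number }\ell>2,
\]
and we write $q^x=e^{\pi ix/\ell}$ for real $x$. Two ranges of parameters will
occur:
\begin{align*}
\text{symplectic:}&\quad r=q^{-2M-1},\quad \ell=2(M+L+1),\quad M,L>0;\\
\text{orthogonal:}&\quad r=q^{N-1},\quad \ell=N+K-2,\quad N,K>1.
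\end{align*}
The real numbers $M,N$ play the role of a rank, and $L,K$ that of a level.

The quotient of $\B_n$ by the tangle generators $e_i$ is the Hecke algebra
$H_n$, so it remains to treat the modules on which $e_1\ne0$. Let $\lambda$ be a
partition whose Specht module $S^\lambda$ is simple, and let $n=|\lambda|+2f$.
We write $D_n(\lambda)$ for the simple $\B_n$-module characterized by
\[
e_{n-1}e_{n-3}\cdots e_{n-2f+1}\,D_n(\lambda)\cong S^\lambda .
\]
If $N,K\ge3$ are integers, we need one more label $\omega$, of size
$|\omega|=\ell$. By definition, $S^\omega$ is the common composition factor of
$S^{(K,1^{N-2})}$ and $S^{(K-1,1^{N-1})}$. The transpose of $\lambda$ is denoted
by $\lambda'$.

\begin{THEOREM}\label{thm:A}
Let $n\ge3$ and assume \eqref{eq:nondeg}. The unitary simple $\B_n$-modules on
which $e_1\ne0$ are exactly the following modules $D_n(\lambda)$, where
$n=|\lambda|+2f$ and $f\ge1$.
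\begin{itemize}
\item[(1)] In the symplectic range, those for which both of the following hold:
\begin{align*}
&M>\lambda_1+f-1,\quad\text{or}\quad M\in\Z\ \text{ and }\ M\ge\lambda_1;\\
&L>\lambda'_1+f-1,\quad\text{or}\quad L\in\Z\ \text{ and }\ L\ge\lambda'_1.
\end{align*}
\item[(2)] In the orthogonal range, apart from the cases in (3), those for which
both of the following hold:
\begin{itemize}
\item[(R)] either $K>\lambda_1+\lambda_2+f-1$ and
$K+\frac N2\ge\lambda_1+f+1$,\\
or $K\in\Z$ and $K\ge\lambda_1+\lambda_2$;
\item[(C)] either $N>\lambda'_1+\lambda'_2+f-1$ and
$N+\frac K2\ge\lambda'_1+f+1$,\\
or $N\in\Z$ and $N\ge\lambda'_1+\lambda'_2$.
\end{itemize}
If $N$ and $K$ are both integers, then $D_n(\omega)$ occurs as well, for every
$f\ge1$.
\item[(3)] In the following cases, and in those obtained from them by exchanging
$(N,\lambda)$ with $(K,\lambda')$, the conditions are instead:
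\begin{itemize}
\item[(a)] $N=2$: \ $\lambda'_1+\lambda'_2\le2$;
\item[(b)] $N=3$ and $K\in\frac12+\Z$: \ $\lambda'_1+\lambda'_2\le3$ and
$\lambda_1<K$;
\item[(c)] $N=K=\frac83$: \ $\lambda\subseteq(2,2)$.
\end{itemize}
\end{itemize}
Outside the symplectic and orthogonal ranges there are no such modules.
\end{THEOREM}

Thus the unitarity locus of a label is a finite union of polygons, segments and
points in the rank--level plane. The points at which rank and level are both
integers give the series of \cite{We90,TW}, and we claim no novelty for the
existence of those representations. The content of Theorem~\ref{thm:A} is the
exact boundary of the continuous part, the segments on which only one of the two
numbers is an integer, and the completeness of the list.

Wenzl's construction starts from the Markov trace. A unitary module need not
have any relation to that trace: most unitary modules of the Hecke quotient, for
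example, do not. Our second result says that this cannot happen once $e_1\ne0$.

\begin{THEOREM}\label{thm:B}
Let $D_n(\lambda)$ be one of the modules in Theorem~\ref{thm:A}.
\begin{itemize}
\item[(1)] It is a projective module over the quotient of $\B_n$ by the radical
of the Markov trace, and its weight is positive.
\item[(2)] There is an explicit graph $\Gamma$, depending only on the
parameters, such that the restriction of $D_n(\lambda)$ to $\B_{n-1}$ is the
direct sum of the modules $D_{n-1}(\mu)$ over the neighbours $\mu$ of $\lambda$.
In particular, $\dim D_n(\lambda)$ is the number of walks of length $n$ from
$\varnothing$ to $\lambda$ in $\Gamma$.
\end{itemize}
\end{THEOREM}

Apart from the vertex $\omega$, the graph $\Gamma$ is a full subgraph of Young's
lattice. It is described in Sections~\ref{sec:sp} and~\ref{sec:o}. Combining the
two theorems gives a sharp form of Marin's result.

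\begin{THEOREM}\label{thm:C}
Let $n\ge6$ and assume \eqref{eq:nondeg}. Then $\B_n$ has a faithful unitary
module, that is, it is a $C^*$-algebra with $g_i^*=g_i^{-1}$, if and only if the
parameters lie in the symplectic range with $M,L>n-2$ or in the orthogonal range
with $N,K>n-2$.
\end{THEOREM}

Table~\ref{tab:compare} places these results next to the type $A$ theory.

\begin{table}[htbp]
\centering\small
\caption{Unitary simple modules of the Hecke and BMW algebras.}
\label{tab:compare}
\begin{tabularx}{\textwidth}{@{}>{\bfseries}p{0.22\textwidth}YY@{}}
\toprule
& Hecke algebra \cite{Stoica} & BMW algebra, $e_1\ne0$\\
\midrule
Parameters & $\ell$ & rank and level\\
Continuous part & an interval, bounded by the largest hook length
& polygons, bounded by the first rows and columns and by $f$\\
Discrete part & finitely many integers $\ell$
& segments and points\\
Markov trace & not determined by the module
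& determined by the module, and positive on it\\
\bottomrule
\end{tabularx}
\end{table}

The proof has three steps. First, a unitary simple module with $e_1\ne0$ arises
by the Jones basic construction from a unitary module on two fewer strands.
Descending in this way, we show that it can be reached from the empty partition
through modules of positive weight. Second, we decompose the induced module of a
Specht module into generalized eigenspaces of a Jucys--Murphy element. The
decomposition is governed by one rational function, and positivity forces that
function to have simple poles and positive residues. This works without any
semisimplicity assumption on $\B_n$. Third, we determine the signs of the
residues. The exceptional cases arise where a weight vanishes, or where two of
its factors change sign at the same step. The use of the basic construction and
the weight formula come from Wenzl \cite{We90}. Generating functions for partial
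traces of Jucys--Murphy elements go back to Nazarov \cite{Na} and to Beliakova
and Blanchet \cite{BB}.

Section~\ref{sec:bmw} collects the known results that we use.
Sections~\ref{sec:markov} and~\ref{sec:local} carry out the first two steps.
Sections~\ref{sec:sp} and~\ref{sec:o} treat the symplectic and orthogonal
ranges. The three theorems are deduced in Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Birman--Murakami--Wenzl algebra}\label{sec:bmw}

In this section we recall the algebra, its Markov trace, and the facts about
Specht modules that will be needed.

\begin{Defn}
Let $q,r\in\C^\times$ with $q^2\ne1$. The algebra $\B_n$ is generated by
invertible elements $g_1,\dots,g_{n-1}$ satisfying the braid relations and
\[
g_ie_i=r^{-1}e_i,\qquad e_ig_j^{\pm1}e_i=r^{\pm1}e_i\quad(|i-j|=1),
\qquad\text{where } e_i=1-\frac{g_i-g_i^{-1}}{q-q^{-1}}.
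\]
We set $\B_0=\B_1=\C$ and $\delta=1+(r-r^{-1})/(q-q^{-1})$.
\end{Defn}

The same definition makes sense over $R=\C[q^{\pm1},r^{\pm1},(q-q^{-1})^{-1}]$
with $q,r$ indeterminates. The resulting algebra is the Kauffman tangle algebra
and is free of rank $(2n-1)!!$ \cite{Mo}. The elements $e_i$ are conjugate to
each other, $e_i^2=\delta e_i$, and $e_ie_{i\pm1}e_i=e_i$. Closing the last
strand gives bimodule maps $\E:\B_k\to\B_{k-1}$, and the tangle description
shows that
\begin{equation}\label{eq:tangle}
\B_{k+1}e_k=\B_ke_k,\quad e_k\B_{k+1}=e_k\B_k,\quad
e_kxe_k=\E(x)e_k,\quad \E(xe_k)=x\qquad(x\in\B_k).
\end{equation}

If $|q|=|r|=1$, then $g_i^*=g_i^{-1}$ defines an antilinear anti-involution with
$e_i^*=e_i$. On a unitary module, $e_1\ne0$ therefore implies $\delta\ne0$. For
$\delta\neq0$ put $\bar e_i=e_i/\delta$. These are orthogonal projections on a
unitary module, and $\bar e_1\bar e_2\bar e_1=\delta^{-2}\bar e_1$. Hence
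\begin{equation}\label{eq:delta}
|\delta|\ge1\quad\text{if $n\ge3$ and $\B_n$ has a unitary module with $e_1\ne0$.}
\end{equation}

From now on $\delta\ne0$. The \emph{Markov trace} is defined on all the $\B_k$
by $\tr(1)=1$ and $\tr=\delta^{-1}\tr\circ\,\E$. It is a trace, and
$\tr(x^*)=\overline{\tr(x)}$ when $|q|=|r|=1$. Let $A_k$ be the quotient of
$\B_k$ by the radical of the form $\tr(xy)$. It is a symmetric algebra. By
\eqref{eq:tangle} and the bimodule property of $\E$, the inclusions, the maps
$\E$ and the involution descend to the tower $A_0\subset A_1\subset\cdots$.

By \eqref{eq:tangle}, $\bar e_{k+1}\B_{k+2}\bar e_{k+1}\cong\B_k$. So
$W\mapsto e_{k+1}W$ is a bijection from the simple $\B_{k+2}$-modules on which
$e_1\ne0$ to the simple $\B_k$-modules. This justifies the definition of
$D_n(\lambda)$.

The Jucys--Murphy element $X_{k+1}=g_k\cdots g_1g_1\cdots g_k$ commutes with
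$\B_k$. The full twist $X_1\cdots X_n$ is central in $\B_n$. It acts on
$D_n(\lambda)$ by $r^{-2f}q^{2c(\lambda)}$, where $c(\lambda)$ is the sum of the
contents $j-i$ of the boxes $(i,j)$ of $\lambda$. We normalize Specht modules so
that $g_i$ acts on $S^{(k)}$ by $q$.

Write $[x]=(q^x-q^{-x})/(q-q^{-1})$ and $r=q^y$, so that $\delta=1+[y]$. Let
$h_{ij}$ be the hook lengths of a partition $\nu$, and put $h(\nu)=h_{11}$ and
$h(\varnothing)=0$. Define
\begin{equation}\label{eq:weight}
d_\nu=\frac{a_\nu}{\prod_{(i,j)\in\nu}[h_{ij}]},\qquad
a_\nu=\prod_{(i,j)\in\nu}a_{ij},
\end{equation}
where
\[
a_{ij}=\begin{cases}
[y+\nu_i+\nu_j-i-j+1]&\text{if }i<j,\\
[y-\nu'_i-\nu'_j+i+j-1]&\text{if }i>j,\\
[y+\nu_i-\nu'_i]+[h_{ii}]&\text{if }i=j.
\end{cases}
\]
These are rational functions of $q$ and $r$.

\begin{Theorem}[{\cite{BW,We90,LR}}]\label{thm:generic}
Over the fraction field of $R$, the algebras $\B_n$ are split semisimple. Their
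simple modules are the $D_n(\nu)$ with $n-|\nu|\in2\Z_{\ge0}$, and the branching
graph is Young's lattice. A minimal idempotent of $\B_n$ of type $\nu$ has Markov
trace $d_\nu/\delta^n$.
\end{Theorem}

Now let $q=e^{\pi i/\ell}$ with $\ell>2$. Then
\begin{equation}\label{eq:sign}
[x]=[\ell-x],\qquad\text{and $[x]$ has the sign of $x$ for $-\ell<x<\ell$.}
\end{equation}
A \emph{proper hook} is a partition $(a,1^{b-1})$ with $a,b\ge2$. We use the
following facts about the Hecke algebras.
\begin{itemize}
\item[(H1)] The Schur element of $S^\nu$ is a unit times $\prod[h_{ij}]$. The
module $S^\nu$ is simple and projective if this product is nonzero. Otherwise it
does not lift to a projective module over the local deformation ring
$\C[[t]]$ \cite{GP}. If $h(\nu)<\ell$, the restriction of $S^\nu$ is the direct
sum of the $S^\mu$, where $\mu$ is obtained from $\nu$ by removing a box.
\item[(H2)] Every simple module has a nondegenerate invariant Hermitian form. If
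$h(\nu)<\ell$, then $S^\nu$ is unitary. If $\nu$ is a proper hook and
$\ell<h(\nu)<\ell+1$, then $S^\nu$ is not unitary
\cite[Propositions~3.2 and~4.1, Theorem~4.2]{Stoica}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitary modules and the Markov trace}\label{sec:markov}

In this section we show that every unitary simple module with $e_1\ne0$ is a
module over $A_n$. We assume only that $|q|=|r|=1$ and $\delta\ne0$.

Let $p\in A_k$ be a nonzero idempotent with $pA_kp=\C p$. The trace pairs $pA_k$
with $A_kp$ nondegenerately. Hence $\tr(p)\neq0$, and every nonzero element of
$A_kp$ generates it. So $A_kp$ is a simple projective module. As $A_k$ is
symmetric, this module is also injective, and its block is a matrix algebra. We
call $\tr(p)$ its \emph{weight}.

\begin{Defn}
A simple $A_k$-module is \emph{positive} if it is projective and unitary and has
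positive weight.
\end{Defn}

For an $A_k$-module $U$ write $\Ind U=A_{k+1}\otimes_{A_k}U$, and write $\Res U$
for its restriction to $A_{k-1}$. If $U=A_kp$ is simple and projective, put
\[
U^+=A_{k+2}\,p\,\bar e_{k+1}.
\]

\begin{Lemma}\label{lem:plus}
Let $U$ be a simple projective $A_k$-module.
\begin{itemize}
\item[(1)] The module $U^+$ is simple and projective, and $e_{k+1}U^+\cong U$.
Its weight is $\delta^{-2}$ times that of $U$.
\item[(2)] $\Res U^+\cong\Ind U$.
\item[(3)] If $\Ind U=\bigoplus_iV_i$ with all $V_i$ simple, then
$\Ind(U^+)\cong\bigoplus_iV_i^+$.
\item[(4)] Suppose that $U$ is positive. Then $U^+$ is unitary if and only if it
is positive, and this holds if and only if $\Ind U$ is a direct sum of positive
modules.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\bar e=\bar e_{k+1}$. By \eqref{eq:tangle} we have
$\bar eA_{k+2}\bar e=A_k\bar e$, and $a\mapsto a\bar e$ is a bijection
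$A_{k+1}p\to A_{k+2}p\bar e$. Moreover,
\begin{equation}\label{eq:iso}
\tr(x\bar e)=\delta^{-2}\tr(x)\qquad(x\in A_{k+1}).
\end{equation}
This gives (1) and (2).

For (3), let $\sigma(x)$ be the product of $\bar e_1$ with the shift of $x$ by
two strands. The maps $\sigma:A_k\to A_{k+2}$ are multiplicative and commute
with the inclusions. The element $\sigma(x)$ is conjugate by a braid to
$x\bar e_{k+1}$. Now write $p$ as a sum of orthogonal primitive idempotents of
$A_{k+1}$, and apply $\sigma$.

For (4), note that on the block of a positive module the involution is the
Hilbert space adjoint, and $\tr$ is a positive multiple of the matrix trace. So
we may take $p=p^*$. The form $\tr(a^*b)$ on the simple module $U^+$ is
invariant, and it is positive on $p\bar e$. Hence $U^+$ is unitary if and only
if this form is positive definite, and in that case $U^+$ is positive by (1). By
\eqref{eq:iso}, it is equivalent that $\tr(a^*b)$ be positive definite on
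$A_{k+1}p$.

If $A_{k+1}p$ is a sum of positive modules, this follows from the description of
their blocks. Conversely, suppose that the form is positive definite. Then
$A_{k+1}p$ is an orthogonal sum of unitary simple modules. The orthogonal
projection onto a summand is right multiplication by an idempotent $p'=p'^*$.
The summand is projective, of weight $\tr(p'^*p')>0$.
\end{proof}

\begin{Prop}\label{prop:visible}
Let $W$ be a unitary simple $\B_{k+2}$-module with $U=e_{k+1}W\ne0$. Then $U$ is
a positive $A_k$-module, and $W\cong U^+$. If $k\geq1$ and $U'$ is a simple
submodule of $\Res U$, then $U'$ is positive, $U'^+$ is unitary, and $U$ is a
summand of $\Ind U'$.
\end{Prop}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear. The $\B_k$-module $U$ is
simple and unitary. Let $U'\subseteq U$ be a simple $\B_{k-1}$-submodule. Since
$e_{k+1}e_ku=u$ for $u\in U$, the $\B_{k-1}$-module $e_kU'$ is isomorphic to
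$U'$. Put
\[
W'=\B_{k+1}e_kU'\subseteq W.
\]
By \eqref{eq:tangle}, $e_kW'=e_kU'$. The $\B_{k+1}$-module $W'$ is unitary, hence
semisimple, and it is generated by the simple module $e_kW'$. So $W'$ is simple.

By induction, $U'$ is positive and $W'\cong U'^+$. By Lemma~\ref{lem:plus},
$\Res W'\cong\Ind U'$ is a direct sum of positive $A_k$-modules. Finally,
$e_{k+1}:W'\to U$ is a nonzero homomorphism of $\B_k$-modules. Hence $U$ is one
of these summands. The simple modules $W$ and $U^+$ have the same image under
$e_{k+1}$, so they are isomorphic.
\end{proof}

\begin{Cor}\label{cor:degenerate}
If \eqref{eq:nondeg} fails, then $g_1$ has at most two eigenvalues on every
unitary simple $\B_n$-module.
\end{Cor}

\begin{proof}
This is clear if $|q|\ne1$, if $|r|\ne1$, if $q^2=-1$, or if $e_1$ acts as zero.
In the remaining cases $\delta\ne0$, and the module factors through $A_n$ by
Proposition~\ref{prop:visible}. The algebra $\B_2$ is then isomorphic to $\C^3$,
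and its minimal idempotents have traces $\delta^{-2}$, $d_{(2)}\delta^{-2}$ and
$d_{(1,1)}\delta^{-2}$. For each of the four excluded values of $r$, formula
\eqref{eq:weight} gives $d_{(2)}d_{(1,1)}=0$. Hence $\dim A_2\le2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenspaces and the positivity criterion}\label{sec:local}

In this section we reduce the classification to a question about the signs of
the numbers $d_\nu$. We assume that $q=e^{\pi i/\ell}$ with $\ell>2$, that
$|r|=1$, and that $\delta\ne0$.

\subsection{Induction of a Specht module}

\begin{Defn}
We define two properties of a partition $\nu$ by recursion on $|\nu|$. It is
\emph{reached} if $h(\nu)<\ell$, $d_\nu/\delta^{|\nu|}>0$, and every partition
obtained from $\nu$ by removing a box is good. It is \emph{good} if it is
reached and $D_{|\nu|+2}(\nu)$ is unitary.
\end{Defn}

Suppose that $h(\nu)<\ell$. If $\kappa$ is obtained from $\nu$ by adding a box
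of content $c$, put $x_\kappa=q^{2c}$. These numbers are distinct unless
$h(\nu)=\ell-1$. In that case the boxes in the first row and in the first column
give the same number, and there is no other coincidence. We then say that $\nu$
has a \emph{collision}. Define
\begin{equation}\label{eq:Phi}
\Phi_\nu(u)=\sum_\kappa\frac{d_\kappa}{u-x_\kappa},
\end{equation}
summed over all such $\kappa$. We regard this first as a series in $u^{-1}$ with
coefficients in $\C(q,r)$. At a collision two of the $d_\kappa$ may have poles,
but the next lemma shows that the sum can always be specialized.

\begin{Lemma}\label{lem:local}
Let $\nu$ be a reached partition of $k$.
\begin{itemize}
\item[(1)] $S^\nu$ is a positive $A_k$-module of weight $d_\nu/\delta^k$.
\item[(2)] We have
\[
\Ind S^\nu\cong\bigoplus_\mu D_{k+1}(\mu)\oplus Y_\nu,
\]
where $\mu$ runs over the partitions obtained by removing a box from $\nu$. Each
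$D_{k+1}(\mu)$ is positive, and the $e_i$ act as zero on $Y_\nu$.
\item[(3)] The coefficients of $\Phi_\nu$ are regular at the given parameters,
and $\End(Y_\nu)\cong\C[u]/(Q)$, where $Q$ is the denominator of the specialized
rational function $\Phi_\nu(u)$.
\item[(4)] A simple pole $x$ of $\Phi_\nu$ gives a simple summand of $Y_\nu$, of
weight $\delta^{-k-1}\operatorname{res}_{u=x}\Phi_\nu$. If $x=x_\kappa$ for only
one $\kappa$, this summand is $S^\kappa$.
\end{itemize}
In particular, $\nu$ is good if and only if $Y_\nu$ is a direct sum of positive
modules.
\end{Lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear. Let $\mu$ be as in (2). Since
$h(\nu)<\ell$, the box $\nu/\mu$ is not involved in a collision of $\mu$. By (2)
and (4) for $\mu$, the module $S^\nu$ occurs exactly once in $\Ind S^\mu$, with
weight $d_\nu/\delta^k$. It is unitary by (H2). This proves (1).

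Write $S^\nu=A_kp$. Since $\mu$ is good, $D_{k+1}(\mu)=(S^\mu)^+$ is positive,
and its restriction is $\Ind S^\mu$. By Frobenius reciprocity, $D_{k+1}(\mu)$
occurs exactly once in $\Ind S^\nu$. Let $Y_\nu=A_{k+1}p'$ be the complement of
these summands. The $A_{k-1}$-module $e_k\Ind S^\nu=e_kA_kp$ is a quotient of
$\Res S^\nu=\bigoplus_\mu S^\mu$. It already contains
$\bigoplus_\mu e_kD_{k+1}(\mu)\cong\bigoplus_\mu S^\mu$. Hence $e_kY_\nu=0$,
which proves (2). The last assertion of the lemma now follows from
Lemma~\ref{lem:plus}(4).

Put $X=X_{k+1}$. The coefficients of $\E((u-X)^{-1})$ are central in $\B_k$, and
they are defined over $R$. So they act on the Specht module $S^\nu$ over $R$ by
the coefficients of a series $Z_\nu(u)\in R[[u^{-1}]]$. Both at the given
parameters and generically, we have
\[
\delta^{k+1}\tr\bigl(p(u-X)^{-1}\bigr)=d_\nu Z_\nu(u).
\]
Generically, Theorem~\ref{thm:generic} and the eigenvalues of the full twist
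give
\[
d_\nu Z_\nu(u)=\sum_\mu\frac{d_\mu}{u-r^{-2}q^{2c(\mu)-2c(\nu)}}+\Phi_\nu(u).
\]
The functions $d_\nu$ and $d_\mu$ are regular at the given parameters, and hence
so is $\Phi_\nu$. At these parameters, the term indexed by $\mu$ is the
contribution of the summand $D_{k+1}(\mu)$, by Lemma~\ref{lem:plus}(1) and the
same eigenvalue formula. Subtracting these terms, we obtain
\begin{equation}\label{eq:resolvent}
\delta^{k+1}\tr\bigl(p'(u-X)^{-1}\bigr)=\Phi_\nu(u).
\end{equation}

The module $Y_\nu$ is a quotient of the projective $H_{k+1}$-module
$I=H_{k+1}\otimes_{H_k}S^\nu$, compatibly with right multiplication by $X$. We
claim that $X$ generates $\End(I)$. Deform $q$ to $qe^t$ over
$\mathcal O=\C[[t]]$. The endomorphism ring of the deformation of $I$ is an
order in $\prod_\kappa\C((t))$, and it reduces to $\End(I)$. It contains
$\mathcal O[X]$, where $X$ has the components $x_\kappa$. If there is no
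collision, $\mathcal O[X]$ is the maximal order. At a collision, $\mathcal O[X]$
has colength one in the maximal order. In that case the endomorphism ring is not
maximal by (H1), because two of the $\kappa$ have a hook of length $\ell$. This
proves the claim.

Every endomorphism of $Y_\nu$ lifts to $I$, so $p'X$ generates $p'A_{k+1}p'$.
The trace form is nondegenerate on this algebra. Thus \eqref{eq:resolvent} gives
(3). A simple pole gives a summand with endomorphism ring $\C$, and
\eqref{eq:resolvent} gives its weight. If the eigenvalue belongs to a single
$\kappa$, the corresponding generalized eigenspace of $I$ is the simple module
$S^\kappa$. This proves (4).
\end{proof}

\begin{Cor}\label{cor:test}
Let $\nu$ be reached, and let $\kappa$ be obtained from $\nu$ by adding a box.
Then $\nu$ is not good in either of the following cases:
\begin{itemize}
\item[(1)] $h(\kappa)<\ell$ and $d_\kappa/\delta^{|\kappa|}<0$;
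\item[(2)] $\kappa$ is a proper hook, $h(\kappa)\ge\ell$ and $a_\kappa\ne0$.
\end{itemize}
\end{Cor}

\begin{proof}
In case (1), $S^\kappa$ is a summand of $Y_\nu$ of negative weight. In case (2)
with $h(\kappa)>\ell$, it is a summand that is not unitary, by (H2). Finally,
suppose that $h(\kappa)=\ell$. Then $\kappa$ collides with a second partition
$\tilde\kappa$, and
\[
\frac{d_\kappa}{u-x_\kappa}+\frac{d_{\tilde\kappa}}{u-x_{\tilde\kappa}}
=\frac{d_\kappa+d_{\tilde\kappa}}{u-x_{\tilde\kappa}}
+\frac{d_\kappa(x_\kappa-x_{\tilde\kappa})}{(u-x_\kappa)(u-x_{\tilde\kappa})}.
\]
The first numerator on the right is regular, by Lemma~\ref{lem:local}(3). The
difference $x_\kappa-x_{\tilde\kappa}$ is a unit times $[h(\kappa)]$, so the
second numerator specializes to a nonzero multiple of $a_\kappa$. Thus
$\Phi_\nu$ has a double pole, and $Y_\nu$ is not semisimple.
\end{proof}

\subsection{From good partitions to unitary modules}

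Call a set $\Gamma$ of partitions \emph{complete} if it has the following
properties:
\begin{itemize}
\item it contains $\varnothing$ and is closed under removing boxes;
\item its members $\nu$ satisfy $h(\nu)<\ell$ and $d_\nu/\delta^{|\nu|}>0$;
\item for each good $\nu\in\Gamma$, the simple summands of $Y_\nu$ have labels
in $\Gamma$.
\end{itemize}
We regard $\Gamma$ as a subgraph of Young's lattice. When $N,K\ge3$ are
integers, we allow the additional vertex $\omega$, joined only to
$(K-1,1^{N-2})$. Lemma~\ref{lem:omega} will show that $S^\omega$ is positive,
that it restricts to $S^{(K-1,1^{N-2})}$, and that it induces to
$D_{\ell+1}(K-1,1^{N-2})$. So $\omega$ behaves like a good partition in the
following proof.

\begin{Prop}\label{prop:global}
Let $\Gamma$ be complete. The unitary simple $\B_n$-modules with $e_1\ne0$ are
the modules $D_n(\lambda)$ with $\lambda\in\Gamma$, $n=|\lambda|+2f$ and
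$f\ge1$, such that every vertex on a walk of length $n-2$ from $\varnothing$ to
$\lambda$ is good. For these modules,
\begin{equation}\label{eq:branch}
\Res D_n(\lambda)\cong\bigoplus_{\mu\sim\lambda}D_{n-1}(\mu),
\end{equation}
where $\mu$ runs over the neighbours of $\lambda$ in $\Gamma$.
\end{Prop}

\begin{proof}
We first show, by induction on $n$, that a unitary simple module $W$ with
$e_1\ne0$ is $D_n(\lambda)$ for a good $\lambda\in\Gamma$. Write $W=U^+$ as in
Proposition~\ref{prop:visible}. If the $e_i$ do not kill $U$, apply the
induction hypothesis to $U$. The case $n=2$ is clear. Otherwise, let $U'$ be any
simple submodule of $\Res U$. Applying the induction hypothesis to $U'^+$ shows
that $U'=S^\mu$ for a good $\mu\in\Gamma$. The module $U$ is a summand of
$Y_\mu$, so $U=S^\lambda$ with $\lambda\in\Gamma$. Since $U'$ was arbitrary,
$\lambda$ is reached, and it is good because $W$ is unitary.

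Now let $\lambda\in\Gamma$ be good. By Lemma~\ref{lem:local},
$\Ind S^\lambda\cong\bigoplus_{\mu\sim\lambda}D_{|\lambda|+1}(\mu)$. Hence
\eqref{eq:branch} holds for all $f\ge1$, by Lemma~\ref{lem:plus}(2) and (3). For
$f=1$, the module $D_n(\lambda)$ is unitary and all subpartitions of $\lambda$
are good, as required. For $f\ge2$, Lemma~\ref{lem:plus}(4) shows that
$D_n(\lambda)$ is unitary if and only if $D_{n-2}(\lambda)$ and all
$D_{n-1}(\mu)$ with $\mu\sim\lambda$ are unitary. The criterion follows by
induction on $n$, since a walk of length $n-2$ to $\lambda$ consists of a walk
of length $n-3$ to a neighbour and one more step.
\end{proof}

If $\Gamma$ consists of partitions, the distance from $\nu$ to $\lambda$ is
$|\nu\setminus\lambda|+|\lambda\setminus\nu|$. The vertices that occur in
Proposition~\ref{prop:global} are therefore those of
\begin{equation}\label{eq:ball}
\Gamma(\lambda,f)=\{\nu\in\Gamma\mid |\nu\setminus\lambda|\le f-1\}.
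\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The symplectic range}\label{sec:sp}

In this section we prove Theorem~\ref{thm:A}(1). Here $y=-2M-1$ and $\delta<0$.
Put $\theta=\pi/\ell$. By \eqref{eq:sign} and the addition formula for the sine,
the factors in \eqref{eq:weight} satisfy
\[
-a_{ij}=\begin{cases}
[2M+i+j-\nu_i-\nu_j]&\text{if }i<j,\\
[2L+i+j-\nu'_i-\nu'_j]&\text{if }i>j,\\
2\sin\theta\,[M+i-\nu_i]\,[L+i-\nu'_i]&\text{if }i=j.
\end{cases}
\]
Let
\[
\Gamma=\{\nu\mid \nu_1<M+1,\ \nu'_1<L+1\}.
\]

\begin{Lemma}\label{lem:sp}
The set $\Gamma$ is complete. A partition $\nu\in\Gamma$ is good if and only if
$\nu_1\le M$ and $\nu'_1\le L$.
\end{Lemma}

\begin{proof}
Let $\kappa$ be obtained from a member of $\Gamma$ by adding a box. Then
$h(\kappa)<M+L+2<\ell$, so there are no collisions and all hook factors are
positive. We have $\kappa_1<M+2$, $\kappa_2<M+1$ and $\kappa'_1<L+2$. For a box
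$(i,j)\in\kappa$ with $i<j$, it follows that
\[
0<2M+3-\kappa_1-\kappa_2\le2M+i+j-\kappa_i-\kappa_j\le2M+i<\ell .
\]
For a box $(i,i)$ with $i\ge2$ we have $0<M+i-\kappa_i\le M$. The same estimates
hold for the transpose. Hence $d_\kappa/\delta^{|\kappa|}$ has the sign of
\[
(M+1-\kappa_1)(L+1-\kappa'_1).
\]
At most one of these two factors is non-positive, and both are positive exactly
when $\kappa\in\Gamma$.

If $\nu_1\le M$ and $\nu'_1\le L$, every $\kappa$ above $\nu$ thus lies in
$\Gamma$ or has $d_\kappa=0$. By induction on $|\nu|$, Lemma~\ref{lem:local} and
(H2), the partition $\nu$ is good. If $\nu_1>M$, adding a box to the first row
gives a negative weight, and $\nu$ is not good by Corollary~\ref{cor:test}(1).
The case $\nu'_1>L$ is the same. Completeness follows.
\end{proof}

If $M$ is an integer, every $\nu\in\Gamma$ satisfies $\nu_1\le M$. Otherwise,
adding boxes to the first row of $\lambda$ one at a time shows that all
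$\nu\in\Gamma(\lambda,f)$ satisfy $\nu_1\le M$ if and only if
$\lambda_1+f-1<M$. The same holds for columns. Theorem~\ref{thm:A}(1) now follows
from Proposition~\ref{prop:global}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The orthogonal range}\label{sec:o}

In this section we prove parts (2) and (3) of Theorem~\ref{thm:A}. Here $y=N-1$
and $\delta>1$, and the factors in \eqref{eq:weight} are
\begin{equation}\label{eq:ofactors}
a_{ij}=\begin{cases}
[K+i+j-2-\nu_i-\nu_j]&\text{if }i<j,\\
[N+i+j-2-\nu'_i-\nu'_j]&\text{if }i>j,\\
2\sin\theta\,[\tfrac N2+\nu_i-i]\,[\tfrac K2+\nu'_i-i]&\text{if }i=j.
\end{cases}
\end{equation}
The map $g_i\mapsto-g_i^{-1}$ is a $*$-isomorphism from $\B_n(q,r)$ to
$\B_n(q,-r^{-1})$. It exchanges $N$ with $K$ and transposes the labels. We refer
to this as \emph{symmetry}. Until Section~\ref{sec:small} we assume that
$N,K>2$.

\subsection{The signs of the weights}

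For a partition $\nu$, define
\begin{gather*}
\alpha=K+1-\nu_1-\nu_2,\qquad \alpha'=N+1-\nu'_1-\nu'_2,\\
\beta=K+\tfrac N2-1-\nu_1,\qquad \beta'=N+\tfrac K2-1-\nu'_1,\qquad
\gamma=\ell+1-\nu_1-\nu'_1 .
\end{gather*}
Thus $\gamma=\ell-h(\nu)$ for $\nu\ne\varnothing$, and
\begin{equation}\label{eq:relations}
\beta=\alpha+\nu_2+\tfrac N2-2,\qquad
\gamma=\alpha+\alpha'+\nu_2+\nu'_2-3 .
\end{equation}
Let $\Lambda$ be the set of partitions for which all five numbers are positive.
It is closed under removing boxes.

\begin{Lemma}\label{lem:signs}
Let $\kappa$ be obtained from a member of $\Lambda$ by adding a box. Then
$a_\kappa$ has the sign of $\alpha\alpha'\beta\beta'$, evaluated at $\kappa$.
The denominator of $d_\kappa$ is a positive multiple of $[\gamma]$, and it has
the sign of $\gamma$.
\end{Lemma}

\begin{proof}
All five numbers exceed $-1$ at $\kappa$. By \eqref{eq:ofactors} and
\eqref{eq:sign},
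\[
a_{12}=[\alpha],\qquad a_{21}=[\alpha'],\qquad
a_{11}=2\sin\theta\,[\beta][\beta'],\qquad [h_{11}]=[\gamma].
\]
If $\kappa$ has no box $(1,2)$, then $\alpha>0$, and similarly for $(2,1)$ and
$\alpha'$.

Let $(i,j)\in\kappa$ with $i<j$. Then $2i\le\kappa'_1+\kappa'_2<N+2$, so $i<N$.
The argument of $a_{ij}$ is therefore at most $K+i-2<\ell$. If $(i,j)\ne(1,2)$,
it is at least $\alpha+1>0$. For a box $(i,i)$ with $i\ge2$ we have
$0<\frac N2+\kappa_i-i\le\ell-\beta-1<\ell$. By symmetry, all remaining factors
of $a_\kappa$ are positive. Every hook length other than $h_{11}$ is at most
$h_{11}-1<\ell$.
\end{proof}

In particular, $d_\nu>0$ and $h(\nu)<\ell$ for $\nu\in\Lambda$. A partition that
contains $(2,2)$ and has $\alpha,\alpha'>0$ has $\gamma>1$, by
\eqref{eq:relations}. So if $\kappa$ is as in Lemma~\ref{lem:signs} and
$\gamma(\kappa)\le0$, then $\kappa$ is a row, a column or a proper hook.
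Corollary~\ref{cor:test} now gives the following test:
\begin{equation}\label{eq:test}
\begin{minipage}{0.85\textwidth}
if $\nu\in\Lambda$ is good, and $\kappa$ is obtained from $\nu$ by adding a box
and is neither a row nor a column, then $a_\kappa\ge0$.
\end{minipage}
\end{equation}

\subsection{Good partitions}

We say that $\nu$ satisfies $(*)$ if the following two conditions hold:
\begin{itemize}
\item[$(*_{\rm r})$] $\alpha\ge1$, and if $\nu$ is a single row with $\alpha>1$,
then $\beta\ge1$;
\item[$(*_{\rm c})$] $\alpha'\ge1$, and if $\nu$ is a single column with
$\alpha'>1$, then $\beta'\ge1$.
\end{itemize}
By \eqref{eq:relations}, a row with $\alpha\ge2$ has $\beta>1$. It follows that
$(*)$ passes to subpartitions. It also follows that $(*_{\rm r})$ is equivalent
to $\alpha\geq1$ when $K\in\Z$.

Suppose that $\nu$ satisfies $(*)$. If $\nu$ has at least two rows, then
$\beta>\alpha$. If $\nu$ is a row, then $\gamma>\beta>\alpha-1$. If $\nu$ is a
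proper hook, then $\gamma=\alpha+\alpha'-1$, and if $\nu\supseteq(2,2)$, then
$\gamma\ge3$. Together with symmetry, these observations show that
$\nu\in\Lambda$. They also show that
\begin{equation}\label{eq:room}
\beta\ge1,\qquad\beta'\ge1,\qquad\gamma>1,
\end{equation}
except possibly in the following cases:
\begin{itemize}
\item[(i)] $K\in\Z$ and $\nu=(K)$, or $N\in\Z$ and $\nu=(1^N)$;
\item[(ii)] $N,K\in\Z$ and $\nu=(K-1,1^{N-2})$.
\end{itemize}
We treat the second case first.

\begin{Lemma}\label{lem:omega}
Let $N,K\ge3$ be integers, and suppose that $\nu=(K-1,1^{N-2})$ is reached. Then
$Y_\nu=S^\omega$ is positive. Moreover, $\Res S^\omega\cong S^\nu$ and
$\Ind S^\omega\cong D_{\ell+1}(\nu)$.
\end{Lemma}

\begin{proof}
Put $k=|\nu|=\ell-1$. The three partitions above $\nu$ are
\[
\kappa=(K,1^{N-2}),\qquad\tilde\kappa=(K-1,1^{N-1}),\qquad(K-1,2,1^{N-3}),
\]
and the first two collide. As $\Phi_\nu$ is regular, we may compute it as a
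limit, keeping $K$ fixed and varying $N$. Along this line the first and third
weights vanish, because $\alpha=0$. For $\tilde\kappa$ we have $\alpha'=\gamma$,
so the factors $[\alpha']$ and $[\gamma]$ cancel. All other factors of
$d_{\tilde\kappa}$ are positive. Hence $\Phi_\nu$ has a single pole, which is
simple and has positive residue. So $Y_\nu$ is simple and has positive weight.

By the proof of Lemma~\ref{lem:local}, the generalized eigenspace of
$H_{k+1}\otimes_{H_k}S^\nu$ at this pole is an indecomposable projective module,
and $Y_\nu$ is its head. Its deformation maps onto a lattice in $S^\kappa$ and
onto a lattice in $S^{\tilde\kappa}$. Thus $Y_\nu$ is a composition factor of
both Specht modules. Their restrictions have only $S^\nu$ in common, with
multiplicity one. Hence $Y_\nu=S^\omega$ and $\Res S^\omega\cong S^\nu$. The
invariant form on $S^\omega$ is an invariant form on the unitary simple module
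$S^\nu$, so it is definite. Thus $S^\omega$ is positive, and $\nu$ is good.

The proof of Lemma~\ref{lem:local}(2) now gives
$\Ind S^\omega\cong D_{k+2}(\nu)\oplus Y$, where the $e_i$ kill $Y$. Suppose that
$Y\ne0$. Then $\Res Y$ contains $S^\omega$, so $zY\ne0$, where $z\in A_k$ is the
central idempotent of $S^\nu$. The $A_{k+1}$-module generated by $zY$ is a
quotient of a sum of copies of $\Ind S^\nu$, and it is killed by $e_k$. It is
therefore a sum of copies of $S^\omega$. Since $\Res S^\omega\cong S^\nu$, it is
equal to $zY$, and we may write $zY=S^\omega\otimes V$.

The generator $g_{k+1}$ commutes with $A_k$, so it preserves $zY$ and acts on
the factor $V$ alone. The generator $g_k$ acts on the factor $S^\omega$ alone.
Hence they commute on $zY$, and the braid relation forces them to be equal
there. Then $g_k$ is a scalar on $S^\omega$, and so are its conjugates $g_i$.
This contradicts $\dim S^\omega=\dim S^\nu\ge2$.
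\end{proof}

\begin{Lemma}\label{lem:suff}
If $\nu$ satisfies $(*)$, then $\nu$ is good, and the simple summands of $Y_\nu$
have labels in $\Lambda$ or are equal to $S^\omega$.
\end{Lemma}

\begin{proof}
By induction on $|\nu|$, the partition $\nu$ is reached. Suppose that
\eqref{eq:room} holds. Then there is no collision, and each $\kappa$ above $\nu$
has $\alpha,\alpha',\beta,\beta'\ge0$ and $\gamma>0$. So either
$\kappa\in\Lambda$ or $d_\kappa=0$, and we conclude by Lemma~\ref{lem:local} and
(H2).

In case (i), say $\nu=(K)$, both partitions above $\nu$ have $\alpha=0$.
Computing $\Phi_\nu$ along the line on which $K$ is fixed gives $\Phi_\nu=0$,
and hence $Y_\nu=0$. Case (ii) is Lemma~\ref{lem:omega}.
\end{proof}

\begin{Lemma}\label{lem:nec}
Suppose that the parameters are not those of Theorem~\ref{thm:A}(3)(b) or (c),
up to symmetry. Then every good $\nu\in\Lambda$ satisfies $(*)$.
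\end{Lemma}

\begin{proof}
Let $\nu\in\Lambda$ be a good partition of minimal size that fails $(*)$. Its
proper subpartitions are good, so they satisfy $(*)$. By symmetry we may assume
that $(*_{\rm r})$ fails.

Suppose first that $\nu=(j)$ is a row. Then $j\ge2$, since $(1)$ satisfies
$(*)$. The proper hook $\kappa=(j,1)$ has $\alpha(\kappa)=\alpha(\nu)-1$, and
its numbers $\alpha'$, $\beta$, $\beta'$ are positive. If $\alpha(\nu)<1$, this
contradicts \eqref{eq:test}. So $\alpha(\nu)>1>\beta(\nu)$. Then $a_\kappa>0$,
and Corollary~\ref{cor:test}(2) gives $\gamma(\kappa)>0$. The row $(j+1)$ has
the same values of $\alpha$ and $\gamma$ as $\kappa$. It has
$\alpha',\beta'>0$ and $\beta<0$. Its weight is negative, contrary to
Corollary~\ref{cor:test}(1).

Thus $\nu$ is not a row, and $\alpha(\nu)<1$. It is not a column either, since
$K>2$. Adding a box to the first row makes $\alpha$ negative and does not change
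$\alpha'$ or $\beta'$. By \eqref{eq:test}, we must have $\beta(\nu)\le1$. Now
\eqref{eq:relations} gives $\nu_2=1$, so $\nu=(a,1^{b-1})$ is a proper hook. If
$b\ge3$, shortening the first column does not change $\alpha$, which contradicts
minimality. So $\nu=(a,1)$. The row $(a)$ satisfies $(*)$ and has $\alpha>1$, so
$\beta(\nu)\ge1$. Hence $\beta(\nu)=1$, that is,
\begin{equation}\label{eq:line}
K+\tfrac N2=a+2 .
\end{equation}

The partition $(a,2)$ has $\alpha<0$, $\beta,\beta'>0$ and $\alpha'=N-3$. So
\eqref{eq:test} gives $N\le3$. If $N=3$, then $K=a+\frac12$, which is case (b).
If $N<3$, then $\alpha'(\nu)=N-2<1$. The argument of the previous paragraph then
applies to the transpose, and it gives $a=2$ and $N+\frac K2=4$. With
\eqref{eq:line}, this yields $N=K=\frac83$, which is case (c).
\end{proof}

\subsection{The general case}

Assume that the parameters are as in Lemma~\ref{lem:nec}. Let
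$\Gamma=\Lambda$, with the vertex $\omega$ adjoined if $N,K\in\Z$. By
Lemmas~\ref{lem:suff} and~\ref{lem:nec}, $\Gamma$ is complete, and its good
partitions are those that satisfy $(*)$. If $N,K\in\Z$, then all vertices are
good and $\Lambda$ is defined by $\alpha,\alpha'\ge1$. In this case
Theorem~\ref{thm:A}(2) follows from Proposition~\ref{prop:global}. For the other
parameters, it follows from that proposition and the next lemma.

\begin{Lemma}\label{lem:RC}
Suppose that $N$ and $K$ are not both integers. A pair $(\lambda,f)$ with
$f\ge1$ satisfies {\rm(R)} and {\rm(C)} if and only if $\lambda\in\Lambda$ and
every member of $\Gamma(\lambda,f)$ satisfies $(*)$.
\end{Lemma}

\begin{proof}
Assume (R), and let $\nu$ be $\lambda$ or a member of $\Gamma(\lambda,f)$. If
$K\in\Z$, then $\alpha(\nu)\ge1$. If $K\notin\Z$, then
\[
\nu_1+\nu_2\le\lambda_1+\lambda_2+f-1<K,\qquad
\nu_1\le\lambda_1+f-1\le K+\tfrac N2-2 .
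\]
In both cases $(*_{\rm r})$ holds. By symmetry, (C) gives $(*_{\rm c})$. In
particular $\lambda$ satisfies $(*)$, so it lies in $\Lambda$.

For the converse it suffices, by symmetry, to prove (R). This is clear if
$K\in\Z$, so let $K\notin\Z$. Put $\nu^s=(\lambda_1+s,\lambda_2)$. We claim that
$\nu^s\in\Lambda$ for $0\le s\le f-1$. This holds for $s=0$. Suppose that it
holds for some $s\le f-2$. Then $\nu^s$ lies in $\Gamma(\lambda,f)$, so it
satisfies $(*)$. It has $\alpha>1$, and it satisfies \eqref{eq:room}. Hence
$\nu^{s+1}$ has $\alpha,\gamma>0$ and $\beta\ge0$. It also has
$\alpha',\beta'>0$: adding the box does not change these numbers unless
$\nu^{s+1}\subseteq(2,1)$, and in that case they are positive because $N,K>2$.

If $\beta(\nu^{s+1})=0$, then $\beta(\nu^s)=1<\alpha(\nu^s)$, so $\nu^s$ is a
nonempty row. The partition $(\lambda_1+s,1)$ then lies in $\Gamma(\lambda,f)$
and has $\alpha=2-\frac N2\in(0,1)$. This contradicts $(*)$, and the claim is
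proved. Finally, $\nu^{f-1}$ has $\alpha>1$ and, by \eqref{eq:room},
$\beta\ge1$. These are the two inequalities in (R).
\end{proof}

\subsection{The exceptional cases (b) and (c)}

Let $N=3$ and $K=a+\frac12$ with $a\ge2$. The value $K=\frac32$ is excluded by
\eqref{eq:nondeg}. Since $\ell\notin\Z$, there are no collisions. The set
$\Lambda$ consists of the partitions with $\nu'_1+\nu'_2\le3$ and $\nu_1\le a$.
All of them satisfy $(*)$ except $(a,1)$. Above $(a,1)$, the partition $(a+1,1)$
has $\beta=0$, while $(a,2)$ and $(a,1,1)$ have $\alpha'=0$. So $Y_{(a,1)}=0$.
Hence $\Gamma=\Lambda$ is complete, and all its vertices are good.

Let $N=K=\frac83$, so that $\ell=\frac{10}3$. Again there are no collisions. The
set $\Lambda$ consists of the subpartitions of $(2,1)$, and all of them satisfy
$(*)$ except $(2,1)$ itself. The factor $a_{11}$ vanishes for every partition
whose first row or first column has length three. The partition $(2,2)$ has
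$\alpha=\alpha'=-\frac13$, $\beta=\beta'=1$ and $\gamma=\frac13$. So
$d_{(2,2)}>0$ and $h(2,2)<\ell$. Therefore $Y_{(2,1)}=S^{(2,2)}$ is positive,
and $Y_{(2,2)}=0$. The set $\Gamma$ of subpartitions of $(2,2)$ is complete, and
all its vertices are good.

Proposition~\ref{prop:global} now gives Theorem~\ref{thm:A}(3)(b) and (c).

\subsection{Small rank or level}\label{sec:small}

By symmetry, it remains to treat $1<N\le2$. Then $K>2$, because $\ell>2$.

Suppose first that $N<2$. By \eqref{eq:ofactors}, $d_{(2)}>0$, while $d_{(1,1)}$
has the sign of $N+\frac K2-3$. This number is nonzero, since $r\ne-q^3$. If it
is negative, then $(1)$ is not good, and $\Gamma=\{\varnothing,(1)\}$ is
complete. If it is positive, then $(1)$ is good, and
\[
a_{(2,1)}=2\sin\theta\,[\tfrac N2+1]\,[\tfrac K2+1]\,[K-2]\,[N-2]<0 .
\]
By Corollary~\ref{cor:test}, neither $(2)$ nor $(1,1)$ is good. So
$\Gamma=\{\varnothing,(1),(2),(1,1)\}$ is complete. For $n\ge3$ we therefore
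obtain only $D_3((1))$ and $D_4(\varnothing)$, and we obtain them exactly when
$N+\frac K2>3$. This is what (C) states in the present case. Condition (R) holds
for these two modules, because $K>2$ and $K+\frac N2=\ell+2-\frac N2>3$.

Finally, let $N=2$, so that $r=q$ and $\delta=2$. Let $V$ have the orthonormal
basis $v_1,v_{-1}$, and define
\[
g(v_a\otimes v_b)=q^{ab}\,v_b\otimes v_a .
\]
This unitary operator satisfies the braid relation. The associated operator $e$
is twice the orthogonal projection onto
$\C(v_1\otimes v_{-1}+v_{-1}\otimes v_1)$, and the partial trace of $g^{\pm1}$ is
$q^{\pm1}$. We obtain a unitary representation of $\B_n$ on $V^{\otimes n}$ in
which $\tr$ is the normalized matrix trace. Its image is therefore $A_n$, and
all simple $A_n$-modules are positive.

The eigenvalues $q$, $q^{-1}$, $-q^{-1}$ of $g$ are distinct, so $g$ generates
the same algebra as $e$ and the flip. By Brauer's theorem,
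$A_n=\End_{O(2)}(V^{\otimes n})$. Its simple modules are the multiplicity spaces
of the irreducible $O(2)$-modules, which are labelled by the partitions with
$\lambda'_1+\lambda'_2\le2$. Applying the $e_i$ shows that the multiplicity
space with label $\lambda$ is $D_n(\lambda)$. By Proposition~\ref{prop:visible},
there are no other unitary simple modules with $e_1\ne0$. This proves
Theorem~\ref{thm:A}(3)(a). The branching rule \eqref{eq:branch} holds with
$\Gamma=\{\lambda\mid\lambda'_1+\lambda'_2\le2\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $y$ with $-\ell<y\le\ell$. The values $y=0$ and $y=\ell$ are excluded by
\eqref{eq:nondeg}. The interval $0<y<\ell$ is the orthogonal range, and the
interval $1-\ell<y<-1$ is the symplectic range. These were treated in
Sections~\ref{sec:sp} and~\ref{sec:o}. For all other values, $0\le\delta<1$, and
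\eqref{eq:delta} shows that there are no unitary modules with $e_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) follows from Proposition~\ref{prop:visible} and
Lemma~\ref{lem:plus}(4). The branching rule in (2) is \eqref{eq:branch}. The
dimension formula follows by induction, using (H1) and Lemma~\ref{lem:omega} for
the constituents on which the $e_i$ act as zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $M,L>n-2$, or that $N,K>n-2$. Since $n\ge6$, we have $\ell>n$, and
in the orthogonal range both $K+\frac N2$ and $N+\frac K2$ exceed $n$. So all
Specht modules of $H_n$ are simple and unitary. Every pair $(\lambda,f)$ with
$|\lambda|+2f=n$ and $f\ge1$ satisfies the conditions of Theorem~\ref{thm:A},
and $\Gamma$ contains all partitions of size at most $n-1$. By
Theorem~\ref{thm:B}, these unitary simple modules have the same dimensions as
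the generic ones in Theorem~\ref{thm:generic}. The squares of their dimensions
add up to $\dim\B_n$, so their direct sum is faithful.

Conversely, suppose that $\B_n$ is a $C^*$-algebra. Then $\B_ne_{n-1}$ is a
direct sum of unitary simple modules on which $e_1\ne0$. By \eqref{eq:tangle},
its restriction to $\B_{n-1}$ is the regular module. So the one-dimensional
modules $S^{(n-1)}$ and $S^{(1^{n-1})}$ both occur in restrictions of modules
from Theorem~\ref{thm:A}. By Theorem~\ref{thm:B}, the graph $\Gamma$ contains
$(n-1)$ and $(1^{n-1})$. In the symplectic range this means that $M,L>n-2$. In
the orthogonal range it rules out the exceptional cases and those of
Section~\ref{sec:small}, and then $\alpha,\alpha'>0$ gives $N,K>n-2$.
\end{proof}

We close with the behaviour for large $n$, which is a rigidity statement of the
kind found by Jones for the Temperley--Lieb algebras.

\begin{Cor}
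Assume \eqref{eq:nondeg}. Unitary simple $\B_n$-modules with $e_1\ne0$ exist for
infinitely many $n$ if and only if $M,L\in\Z$, or $N,K\in\Z$, or the parameters
are those of Theorem~\ref{thm:A}(3). For all other parameters and all
sufficiently large $n$, every unitary $\B_n$-module factors through the Hecke
algebra.
\end{Cor}

\begin{proof}
In the listed cases, $D_{2f}(\varnothing)$ is unitary for every $f$. In all
other cases, the conditions in Theorem~\ref{thm:A} bound the numbers of rows and
columns of $\lambda$, and at least one of them bounds $f$.
\end{proof}

\end{document}
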